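\documentclass[12pt]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\numberwithin{equation}{section}

\begin{document}

\title[H-principle for holomorphic immersions]{A short proof of the h-principle for holomorphic immersions with approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the homotopy principle, with approximation on holomorphically convex sets, for holomorphic immersions of a Stein manifold into a Euclidean space of larger dimension. The method is that of Gromov and Eliashberg, but neither stability estimates nor the jet transversality theorem are needed, and after one application of the Oka--Grauert principle the construction is finite. The same argument proves the parametric version.
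\end{abstract}

\maketitle

\section{Introduction and results}

In positive codimension, every fiberwise injective map between the tangent bundles of two smooth manifolds can be deformed to the differential of an immersion \cite{Hi}. Gromov and Eliashberg found the holomorphic counterpart for maps from a Stein manifold $X$ of dimension $n$ to $\C^q$, $q>n$; see \cite{GE}, \cite[\S 2.1.5]{Gr} and the survey in \cite[\S 9.6]{F2}. Kolari\v c \cite{Ko} supplied details and added approximation and holomorphic parameters. Our purpose is to simplify the proof of his theorems.

Call a $q$-tuple of continuous $(1,0)$-forms on $X$ a \emph{formal immersion} if it has rank $n$ at every point. Gromov and Eliashberg make its components exact one at a time. The components which are kept fail to span $T^*X$ along an analytic set $\Sigma$, where their common kernel is spanned by a vector field $L$. The new component $df$ is found from the equation $Lf|_\Sigma=1$. This is solvable if $L$ is \emph{semi-transversal} to $\Sigma$, that is, tangent to it only to finite order, and semi-transversality has to be arranged by a perturbation.

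We keep this scheme, as well as the solution by integration by parts from \cite[\S 3]{Ko}. We change the two parts of the proof which take most of the work.

\emph{Approximation.} In \cite{Ko} the forms have to be accurate on the given compact set in comparison with the norm of a solution operator, which itself depends on the forms. This calls for an estimate that is uniform under perturbations of $L$ and $\Sigma$, carried through all $q$ steps. We solve $Lf|_\Sigma=e^u$ instead, and choose $u$ \emph{after} the solution operator. Continuity of one fixed operator is then enough. The use of an exponential factor is borrowed from the one-dimensional theory \cite{GN}.

\emph{Semi-transversality.} In \cite{Ko} this is obtained from jet transversality on an exhaustion, an infinite induction over irreducible components, and a further induction which produces finitely many global equations. We express the condition by means of curves, with no reference to $L$ or to equations of $\Sigma$. It is then enough to perturb each of the other $q-1$ forms once, within an explicit finite dimensional space. As in \cite{Gr,Ko}, the perturbations vanish to high order where they could lower the rank.

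An object is holomorphic on a compact set if it is holomorphic in a neighborhood of it; for a homotopy the neighborhood is fixed. We use the maximum norm on $\C^q$. The next three statements contain Theorems 1.1 and 1.3 and Corollary 1.5 of \cite{Ko}.

\begin{theorem}\label{main}
Let $X$ be a Stein manifold of dimension $n\ge1$, let $q>n$, let $K\subset X$ be compact and $\cO(X)$-convex, and let $\epsilon>0$. Let $\varphi=(\varphi_1,\ldots,\varphi_q)$ be a formal immersion which is holomorphic on $K$ and equals $dg$ there, where $g=(g_1,\ldots,g_q)$ is holomorphic on $K$. Then $\varphi$ is homotopic, through formal immersions holomorphic on $K$, to the differential of a holomorphic immersion $f:X\to\C^q$ with $|f-g|_K<\epsilon$.
\end{theorem}

\begin{theorem}[parametric version]\label{param}
Let $X$ and $q$ be as above and let $\Omega$ be a Stein manifold. Let $\varphi(\cdot,s)$, $s\in\Omega$, be a family of formal immersions which is holomorphic on $X\times\Omega$. Then it is homotopic, through such families, to the family $d(f(\cdot,s))$ for a holomorphic map $f:X\times\Omega\to\C^q$. Whenever $\varphi(\cdot,s)$ is the differential of an immersion, this immersion is homotopic to $f(\cdot,s)$ through holomorphic immersions.
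\end{theorem}

\begin{corollary}
If the differentials of two holomorphic immersions $f^0,f^1:X\to\C^q$ are homotopic through formal immersions, then $f^0$ and $f^1$ are homotopic through holomorphic immersions.
\end{corollary}

\begin{proof}
Extend the homotopy to the parameter space $\Omega=\C$ by a retraction $\C\to[0,1]$. By (C) below we can make it holomorphic without changing it over $X\times\{0,1\}$. Theorem \ref{param} joins $f^i$ to $f(\cdot,i)$ for $i=0,1$, and the immersions $f(\cdot,s)$, $0\le s\le1$, complete the path.
\end{proof}

\section{Proof of the main theorem}

We use one notation for both theorems. Put $Y=X\times\Omega$ and $m=\dim Y$, where $\Omega$ may be assumed connected. Let $E\subset TY$ be the rank $n$ bundle of vectors tangent to the factor $X$. Forms are sections of $E^*$, vector fields are holomorphic sections of $E$, and $d$ is the differential along $E$. A formal immersion is a fiberwise injective linear map $E\to\C^q$. For Theorem \ref{main} the manifold $\Omega$ is a point, so $Y=X$, $E=TX$ and $m=n$.

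We regard $Y$ as a closed submanifold of some $\C^N$. Apart from this we need three classical facts about Stein manifolds; for the first two see \cite{Ho}. In them $K$ is compact and $\cO(Y)$-convex.

\begin{itemize}
\item[(A)] (From Cartan's Theorem B.) A fiberwise injective holomorphic map of vector bundles over a Stein manifold has a holomorphic left inverse. In particular, finitely many holomorphic functions without a common zero generate the unit ideal.
\item[(B)] (Oka--Weil.) A function holomorphic on $K$ is a uniform limit, on some neighborhood of $K$, of functions in $\cO(Y)$.
\item[(C)] (Oka--Grauert.) A formal immersion $\varphi$ holomorphic on $K$ is homotopic, through formal immersions holomorphic on $K$, to one which is holomorphic on $Y$ and as close to $\varphi$ on $K$ as we wish. If the restriction of $\varphi$ to a closed subvariety is holomorphic, the homotopy can be fixed there.
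\end{itemize}

Statement (C) holds for sections of any holomorphic fiber bundle with complex homogeneous fiber; see \cite{Ga} and \cite[Theorem 1.4(B)]{F1}. Our fiber is the set of $q\times n$ matrices of rank $n$, on which $GL_q(\C)$ acts transitively. The proof in \cite{Ko} starts from the same fact, which says nothing about exactness.

Let $e_1,\ldots,e_q$ be the standard basis of $\C^q$. Given a holomorphic formal immersion $\psi$ and an index $k$, choose a left inverse $\lambda$ of $\psi$ by (A) and put
\[
L=\lambda e_k,\qquad \sigma=(\sigma_1,\ldots,\sigma_q)=\psi(L)-e_k .
\]
If $v\in E_y$ and $\psi(v)=ce_k$, then $v=cL(y)$. Hence
\begin{equation}\label{sigma}
\Sigma_k(\psi):=\{y\in Y: e_k\in\psi(E_y)\}=\{\sigma=0\},
\end{equation}
and the common kernel of the forms $\psi_j$, $j\ne k$, is zero off $\Sigma_k(\psi)$ and is spanned by $L$ on $\Sigma_k(\psi)$. This gives the rank criterion:
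\begin{itemize}
\item[(R)] If $\theta$ is a form and $\theta(L)$ has no zeros on $\Sigma_k(\psi)$, then $\psi$ remains a formal immersion when $\psi_k$ is replaced by $\theta$.
\end{itemize}
Semi-transversality will be used in the following form:
\begin{itemize}
\item[(T$_k$)] The functions $L^r\sigma_i$, $0\le r\le m$, $1\le i\le q$, have no common zero.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
(1) {\bf Passing to holomorphic forms.}
The map $dg$ is injective over a Stein neighborhood of $K$. Fix a holomorphic left inverse $\mu$ of $dg$ there, and for a form $\theta$ put $\|\theta\|=\sup_K\sum_i|\theta(\mu e_i)|$. Call a holomorphic formal immersion $\psi$ on $X$ \emph{close} if
\[
\|\psi_j-dg_j\|<1/2,\qquad j=1,\ldots,q.
\]
By (C), $\varphi$ is homotopic in the required way to a close $\psi$.

If $\psi$ is close, the matrix $B=I+(\psi-dg)\mu$ satisfies $B\,dg=\psi$, and $B-I$ has operator norm less than $1/2$ near $K$. So $dg=B^{-1}\psi$, and $B^{-1}-I$ has norm less than $1$. The diagonal entries of $B^{-1}$ therefore have holomorphic logarithms. Thus for each $k$ we can write
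\begin{equation}\label{local}
dg_k=e^{u}\psi_k+\sum_{j\ne k}a_j\psi_j\quad\text{near }K,
\end{equation}
with $u$ and the $a_j$ holomorphic on $K$.

(2) {\bf Making the $k$-th form exact.}
Suppose that $\psi$ is close and that for all $j<k$ we have $\psi_j=df_j$, with $f_j\in\cO(X)$ and $|f_j-g_j|_K<\epsilon$. We deform $\psi$ through holomorphic formal immersions so that the same holds with $k+1$ in place of $k$. Doing this for $k=1,\ldots,q$ proves the theorem.

(2.1) {\bf Perturbation.}
By Proposition \ref{generic} we can deform $\psi$ to a tuple $\psi+dh$ satisfying (T$_k$), with $h\in\cO(X)^q$ arbitrarily small near $K$. Exact components stay exact and the strict inequalities above persist. So we may assume that $\psi$ itself satisfies (T$_k$).

(2.2) {\bf Replacement.}
Since $\psi$ is close, we have \eqref{local}. Proposition \ref{solve} and the Cauchy estimates give $f_k,\tilde u\in\cO(X)$ with
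\[
Lf_k=e^{\tilde u}\ \text{ on }\Sigma_k(\psi),\qquad |f_k-g_k|_K<\epsilon,\qquad \|df_k-dg_k\|<1/2 .
\]
The forms
\begin{equation}\label{path}
\theta_t=(1-t)e^{t\tilde u}\psi_k+te^{(t-1)\tilde u}df_k,\qquad 0\le t\le1,
\end{equation}
join $\psi_k$ to $df_k$, and $\theta_t(L)=e^{t\tilde u}\neq0$ on $\Sigma_k(\psi)$. By (R), putting $\theta_t$ in place of $\psi_k$ gives a homotopy of holomorphic formal immersions. Its endpoint is close, which completes the step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{param}]
Carry out step (2) on $Y=X\times\Omega$, starting from $\psi=\varphi$ and omitting all conditions on $K$. In (2.2) take $\tilde u=0$ and $f_k=P(1)$, with $P$ from Lemma \ref{parts}. This gives the homotopy and the map $f$.

By Proposition \ref{generic} and \eqref{path} the homotopy is a polygonal path. From one vertex to the next, a component is either changed by an exact form or replaced by one. So if $\varphi(\cdot,s)$ is the differential of an immersion, all the vertices are exact on $X\times\{s\}$. Choose primitives, beginning with this immersion and ending with $f(\cdot,s)$. The polygonal path through them consists of immersions.
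\end{proof}

\section{Solving $Lf|_\Sigma=e^u$ with approximation}

In this section $\psi$ is a fixed holomorphic formal immersion satisfying (T$_k$), and $\Sigma=\Sigma_k(\psi)$. The lemma is the integration by parts of \cite[\S 3]{Ko}.

\begin{lemma}\label{parts}
There is a linear differential operator $P$ with holomorphic coefficients on $Y$ such that $L(Pw)=w$ on $\Sigma$ for all $w\in\cO(Y)$.
\end{lemma}

\begin{proof}
By (T$_k$) and (A) there are $c_{ir}\in\cO(Y)$ with $\sum_{i=1}^q\sum_{r=0}^m c_{ir}L^r\sigma_i=1$. Put
\[
Pw=\sum_{i,r}\ \sum_{l=0}^{r-1}(-1)^l\,L^l(c_{ir}w)\,L^{r-1-l}\sigma_i ,
\]
the inner sum being empty for $r=0$. When $L$ is applied, the inner sum telescopes:
\[
L(Pw)=\sum_{i,r}\bigl(c_{ir}w\,L^r\sigma_i-(-1)^r\sigma_i\,L^r(c_{ir}w)\bigr).
\]
The first terms add up to $w$, and the second terms vanish on $\Sigma$.
\end{proof}

\begin{proposition}\label{solve}
Let $g_k$ be holomorphic on $K$ and satisfy \eqref{local}. Then there are sequences $f^\nu,u^\nu\in\cO(Y)$ such that $Lf^\nu=e^{u^\nu}$ on $\Sigma$ and $f^\nu\to g_k$ uniformly near $K$.
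\end{proposition}

\begin{proof}
By (B) choose $g^\nu,u^\nu,a_j^\nu\in\cO(Y)$ converging to $g_k,u,a_j$ uniformly near $K$. Set
\[
\omega^\nu=e^{u^\nu}\psi_k+\sum_{j\ne k}a^\nu_j\psi_j,\qquad
f^\nu=g^\nu+P\bigl(\omega^\nu(L)-Lg^\nu\bigr).
\]
On $\Sigma$ we have $\psi(L)=e_k$, so $Lf^\nu=\omega^\nu(L)=e^{u^\nu}$ there. Both $\omega^\nu$ and $dg^\nu$ tend to $dg_k$, so the argument of $P$ tends to zero uniformly near $K$. As $P$ does not depend on $\nu$, the Cauchy estimates give $f^\nu\to g_k$ uniformly on a smaller neighborhood of $K$.
\end{proof}

\section{Semi-transversality}

Fix the index $k$, and let $\psi$ be any holomorphic formal immersion on $Y$.

\begin{definition}
A point $y\in Y$ is \emph{bad} for $\psi$ if there is a holomorphic germ $\gamma:(\C,0)\to(Y,y)$, tangent to $E$, such that
\begin{equation}\label{bad}
\psi(\gamma'(\tau))=e_k+O(\tau^{m+1}).
\end{equation}
\end{definition}

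If $\psi$ has no bad points, then it satisfies (T$_k$) for every choice of $\lambda$. Indeed, let $\gamma$ be the integral curve of $L$ through a common zero of the functions in (T$_k$). Then $\psi(\gamma')-e_k=\sigma\circ\gamma=O(\tau^{m+1})$, so this zero is a bad point.

\begin{lemma}\label{one}
Let $j\ne k$. There are functions $h\in\cO(Y)$, arbitrarily close to $0$ in the compact-open topology, such that
\begin{enumerate}
\item[(a)] $\psi+te_j\,dh$ is a formal immersion for all $t\in[0,1]$;
\item[(b)] if $y$ is bad for $\psi+e_j\,dh$, then $y\in\Sigma_j(\psi)$, $dh_y=0$, and $y$ is bad for $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{sigma}, $\Sigma_j=\Sigma_j(\psi)$ is the common zero set of some $\rho_1,\ldots,\rho_q\in\cO(Y)$. Let $\cH\subset\cO(Y)$ be the finite dimensional space spanned by the products $\rho_i^{m+2}p$, where $p$ is a polynomial on $\C^N$ of degree at most $m+1$.

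For $h\in\cH$ we have $dh=0$ on $\Sigma_j$, so (a) follows from (R) for the index $j$. If $\gamma(0)\in\Sigma_j$, then $dh(\gamma')=(h\circ\gamma)'=O(\tau^{m+1})$. Hence $\psi$ and $\psi+e_j\,dh$ have the same bad points in $\Sigma_j$. It remains to show that, for almost every $h\in\cH$, the tuple $\psi+e_j\,dh$ has no bad points outside $\Sigma_j$.

For a set $S$ of $n$ indices different from $j$, let $U_S$ be the open set where the forms $\psi_i$, $i\in S$, are a basis of $E^*$. The union of these finitely many sets is $Y\setminus\Sigma_j$, so we may consider one of them. We may also assume $k\in S$, since at a bad point the nonzero vector $\gamma'(0)$ is annihilated by all components except the $k$-th. Define a vector field $V$ on $U_S$ by $\psi_i(V)=\delta_{ik}$ for $i\in S$. It has no zeros and does not depend on $h$.

Suppose that $y\in U_S$ is bad for $\psi+e_j\,dh$, with curve $\gamma$. The components $i\in S$ of \eqref{bad} say that $\gamma'=V\circ\gamma+O(\tau^{m+1})$. The $j$-th component then says that $b=\psi_j(V)+Vh$ satisfies $b\circ\gamma=O(\tau^{m+1})$. For every holomorphic function $c$ we have $(Vc)\circ\gamma=(c\circ\gamma)'+O(\tau^{m+1})$, so by induction $(V^rb)\circ\gamma=O(\tau^{m+1-r})$ for $r\le m$. Thus
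\begin{equation}\label{jets}
V^{r+1}h(y)+V^r\bigl(\psi_j(V)\bigr)(y)=0,\qquad r=0,\ldots,m.
\end{equation}

For each $y\in U_S$ these are $m+1$ affine equations on $h\in\cH$ with independent linear parts. To see this, take $i$ with $\rho_i(y)\ne0$ and an affine function $z$ on $\C^N$ with $z(y)=0$ and $Vz(y)\ne0$. For $l=1,\ldots,m+1$ the function $\rho_i^{m+2}z^l\in\cH$ vanishes at $y$ to order exactly $l$ along the integral curve of $V$. On these functions the linear parts form an invertible triangular matrix.

Therefore \eqref{jets} defines a complex submanifold of $U_S\times\cH$ of dimension $m+\dim\cH-(m+1)<\dim\cH$. Its projection to $\cH$ has measure zero, and for $h$ outside this projection there are no bad points in $U_S$.
\end{proof}

\begin{proposition}\label{generic}
There are maps $h\in\cO(Y)^q$, arbitrarily close to $0$ in the compact-open topology, such that $\psi+dh$ is a formal immersion satisfying {\rm(T$_k$)}. It is joined to $\psi$ by a polygonal path of holomorphic formal immersions, each side of which adds an exact form to one component.
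\end{proposition}

\begin{proof}
Apply Lemma \ref{one} once for each $j\ne k$, each time to the tuple obtained so far. Part (a) gives the path. Suppose that the last tuple has a bad point $y$. Going backwards through the steps, we see from (b) that $y$ is bad for all the tuples, that they all agree with $\psi$ at $y$, and that $e_j\in\psi(E_y)$ for every $j\ne k$. By \eqref{bad} we also have $e_k\in\psi(E_y)$. So $\psi(E_y)=\C^q$, which is impossible because $q>n$.
\end{proof}

\begin{remark}
The last sentence is the only place where the strict inequality $q>n$ is used. After step (1), the homotopy in Theorem \ref{main} consists of $q^2$ explicit arcs: for each $k$, the $q-1$ segments of Proposition \ref{generic} and the arc \eqref{path}.
\end{remark}

\end{document}
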